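# A short proof of the classification of Borel flows up to Lebesgue orbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that two free non-smooth Borel $\mathbb R^d$-flows are Lebesgue orbit equivalent if and only if they have the same number of ergodic invariant probability measures. We give a short proof. We cut the orbits into boxes with dyadic side lengths and regroup boxes of equal shape into unit cubes. This identifies the orbits and their measures with the product of a countable equivalence relation and a cube, and the Dougherty–Jackson–Kechris theorem then applies directly. The argument also covers flows of different dimensions, and extends to unimodular groups.

## 1. Introduction

A *flow* is a free Borel action $(x,r)\mapsto x+r$ of $\mathbb R^d$, $d\ge1$, on a standard Borel space $X$. It is *smooth* if some Borel set meets every orbit exactly once. Lebesgue measure $\lambda$ induces a measure on the orbit of $x$, which depends only on that orbit:
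$$\lambda_x(A)=\lambda\{r: x+r\in A\}.$$
A *Lebesgue orbit equivalence* (LOE) between two flows is a Borel bijection $\phi:X\to X'$ that maps orbits onto orbits and satisfies $\phi_*\lambda_x=\lambda_{\phi(x)}$ for every $x$. Let $\mathcal E(X)$ be the set of ergodic invariant Borel probability measures of the flow.

**Theorem A** (Slutsky [S1, Theorem 9.1], for $d=d'$). *Non-smooth flows $\mathbb R^d\curvearrowright X$ and $\mathbb R^{d'}\curvearrowright X'$ are Lebesgue orbit equivalent if and only if $|\mathcal E(X)|=|\mathcal E(X')|$.*

### Previous proofs

The proof in [S1] starts from cocompact cross sections and Gao–Jackson rectangular tilings. It proves a Rokhlin lemma uniform in the invariant measure and builds nested towers. It then runs Rudolph's limiting construction of a tiling by $2^d$ shapes. This gives an LOE on a set that is conull for every invariant probability measure. The complement needs a separate back-and-forth construction, based on Nadkarni's theorem, and the two maps are then combined.

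For $d=1$ there is a second proof in [S2]. It is a short deduction from the difficult main theorem of that paper, which gives every flow a cross section with only two gap lengths. I know of no other proofs.

### What is new

We replace all of these constructions by an elementary proof of the following statement. Put $Q=[0,1)^d$ and $\ell=\lambda|_Q$.

**Theorem B.** *For every flow on $X$ there are a Borel set $D\subseteq X$, meeting every orbit in a countably infinite set, and a Borel bijection $\Phi:D\times Q\to X$ with the following property. For every orbit $O$, the map $\Phi$ sends $(D\cap O)\times Q$ onto $O$ and carries (counting measure)$\,\times\,\ell$ to the Lebesgue measure of $O$.*

The point is that an LOE does not see the geometry of an orbit. A "tile" $\Phi(\{c\}\times Q)$ may therefore consist of several boxes lying arbitrarily far apart. Such tiles can be given volume exactly $1$ on every orbit, without error estimates and without reference to invariant measures. In particular, there is no separate compressible case.

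Sections 3–5 contain the whole proof of Theorems A and B. No result of [S1] or [S2] is used. Section 6 is a supplement that extends both theorems to other groups.

### Credit for ingredients

Product decompositions modulo the null sets of one fixed measure go back to Forrest [F]; see [CL, Theorem 1.15]. Kechris [K2] gave a Borel product decomposition that does not keep track of measures on orbits.

Lemma 2 below is standard (compare [KM, 7.3 and 7.4]). Chen [C, §4] uses the same fact to divide Borel sets into equal parts up to equidecomposition, and our use of it is in that spirit. Lemma 3 is a form of the well-known mass transport principle. Both are proved here. Filling boxes with dyadic cubes occurs in [S1, §8], and extending an isomorphism of cross sections tile by tile is also the last step of [S1, §7].

## 2. Quoted results

Let $E$ be the orbit equivalence relation of a flow on $X$. The map $(x,r)\mapsto(x,x+r)$ is a Borel injection, so $E$ is Borel and $r$ is a Borel function of the pair $(x,x+r)$.

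We use two textbook facts.

- **Lusin–Novikov** [K3, 18.10]. A Borel set with countable sections has Borel projection and is a countable union of graphs of partial Borel functions.
- **Feldman–Moore** [KM, 1.3]. A countable Borel equivalence relation is the union of the graphs of countably many Borel involutions.

For a countable Borel equivalence relation $F$, a measure $\nu$ is *invariant* if $\nu(A)=\nu(B)$ whenever there is a Borel bijection $A\to B$ with graph in $F$. As for flows, it is *ergodic* if every invariant Borel set is null or conull. Write $\mathcal E(F)$ for the set of ergodic invariant probability measures.

We also quote three theorems, all of which are used in [S1] as well.

**(K)** [K1, Corollary 1.2]. For every flow there is a Borel set $C$ meeting every orbit such that the cubes $c+Q$, $c\in C$, are pairwise disjoint.

**(JKL)** [JKL, Theorem 1.16]. For such a set $C$, the relation $E|C$ is hyperfinite.

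**(DJK)** [DJK, Theorem 9.1]. Two non-smooth hyperfinite Borel equivalence relations $F,F'$ with all classes infinite are Borel isomorphic if and only if $|\mathcal E(F)|=|\mathcal E(F')|$.

## 3. Cutting and regrouping

For $n\in\mathbb N^d$ let $B_n=\prod_{i\le d}[0,2^{-n_i})$. We call $a+B_n\subseteq X$ the *brick* with *corner* $a$ and *shape* $n$.

**Lemma 1** (Cutting). *There are Borel sets $A_n\subseteq X$, $n\in\mathbb N^d$, such that the bricks $a+B_n$, for $n\in\mathbb N^d$ and $a\in A_n$, partition $X$.*

*Proof.* Take $C$ from (K) and enumerate $\mathbb Z^d=\{z_0,z_1,\dots\}$. Call the cubes $c+Q$ with $c\in C+z_k$ the cubes of *layer* $k$. The cubes of one layer are disjoint, and the layers together cover $X$.

Fix a cube $c+Q$ of layer $k$. Any cube that meets it lies in $c+[-1,2)^d$, so by volume it meets at most $3^d$ cubes of each layer. Let $c+r^1+Q,\dots,c+r^p+Q$ be the cubes of earlier layers that it meets.

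For each coordinate $i\le d$, cut $[0,1)$ into half-open intervals at the fractional parts of $r^1_i,\dots,r^p_i$. Then subdivide each resulting interval $[u,v)$ as follows. Take the non-terminating binary expansion
$$v-u=2^{-m_1}+2^{-m_2}+\cdots,$$
and lay half-open intervals of these lengths end to end, starting at $u$. They cover $[u,v)$ exactly.

The product of these $d$ partitions of $[0,1)$ cuts $c+Q$ into countably many bricks. Each brick is either contained in or disjoint from each cube of an earlier layer. Keep the bricks that miss all earlier layers. When this has been done for every cube, each point of $X$ lies in exactly one kept brick, which comes from the first layer covering that point.

Let $A_n$ be the set of corners of kept bricks of shape $n$. By Lusin–Novikov, the list $r^1,\dots,r^p$ can be chosen as a Borel function of $c\in C+z_k$. The recipe above then lists the corners and shapes of the kept bricks by countably many partial Borel functions of $c$. Each corner function is injective, because the cubes of a layer are disjoint. Hence $A_n$ is Borel. ∎

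**Lemma 2** (Grouping). *Let $F$ be a countable Borel equivalence relation on $A$, and let $m\in\mathbb N$. There are a Borel set $P\subseteq A$ and Borel injections $f_1,\dots,f_{2^m}:P\to A$ with graphs in $F$, whose ranges are disjoint and cover all but finitely many points of each $F$-class.*

*Proof.* The case $m=0$ is trivial. For $m=1$, let $g_0,g_1,\dots$ be Borel involutions whose graphs have union $F$. At step $i$, pair $a$ with $g_i(a)$ whenever these points are distinct and both are still unpaired. After all steps, each class has at most one unpaired point. Let $P$ consist of the smaller point of each pair, in a fixed Borel linear order. Let $f_1$ be the inclusion, and let $f_2$ send each point to its partner.

To pass from $m$ to $m+1$, apply the case $m=1$ to $F|P$, obtaining $h_1,h_2:P'\to P$. Then use the maps $f_j\circ h_i$. At most $2^m$ further points of each class are left uncovered. ∎

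**Proof of Theorem B.** Take the sets $A_n$ from Lemma 1. Each meets every orbit in a countable set. The cube $Q$ is a disjoint union of translates of $B_n$:
$$Q=\bigsqcup_{j=1}^{N_n}(v_{n,j}+B_n),\qquad N_n=2^{n_1+\dots+n_d}.$$
Apply Lemma 2 to $E|A_n$ to get $P_n\subseteq A_n$ and injections $f_{n,j}:P_n\to A_n$ for $1\le j\le N_n$. Let $L_n\subseteq A_n$ be the set of points not covered by their ranges. It meets each orbit in a finite set.

In every orbit that meets some $L_n$, take the first such $n$ in a fixed enumeration of $\mathbb N^d$. Select the least point of $L_n$ in that orbit, in a fixed Borel linear order on $X$. By Lusin–Novikov the selected points form a Borel set $T$. The union $S=T+\mathbb R^d$ of these orbits is Borel, being an injective Borel image of $T\times\mathbb R^d$.

The set $S$ is tiled by the unit cubes with corners in $T+\mathbb Z^d$. Outside $S$ no brick is left over, and each group of $N_n$ bricks of shape $n$ can be assembled into a unit cube. Accordingly, put
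$$D=(T+\mathbb Z^d)\ \sqcup\ \bigsqcup_n\,(P_n\setminus S).$$
The union is disjoint because every brick contains its own corner. Define
$$
\begin{aligned}
\Phi(c,t)&=c+t &&\text{for } c\in T+\mathbb Z^d,\ t\in Q,\\
\Phi(c,\,v_{n,j}+t)&=f_{n,j}(c)+t &&\text{for } c\in P_n\setminus S,\ 1\le j\le N_n,\ t\in B_n.
\end{aligned}
$$
The first line uses each cube of the tiling of $S$ exactly once. The second uses each brick outside $S$ exactly once. So $\Phi:D\times Q\to X$ is a Borel bijection.

For each orbit $O$, it maps $(D\cap O)\times Q$ onto $O$ by translating countably many boxes, and hence preserves measure. Since $O$ has infinite measure, $D\cap O$ is infinite. ∎

## 4. Invariant measures

For a Borel probability measure $\mu$ on $X$, define a measure on $X\times X$ by
$$\hat\mu=\int\delta_x\times\lambda_x\,d\mu(x).$$
Call a measure on a Cartesian square *symmetric* if the flip $(x,y)\mapsto(y,x)$ preserves it.

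**Lemma 3.** *The measure $\mu$ is invariant under the flow if and only if $\hat\mu$ is symmetric.*

*Proof.* Use the coordinates $(x,r)\mapsto(x,x+r)$ on $E$. In them, $\hat\mu$ is $\mu\times\lambda$ and the flip is $(x,r)\mapsto(x+r,-r)$. If $\mu$ is invariant, this map preserves $\mu\times\lambda$ by Fubini's theorem.

Conversely, fix $s\in\mathbb R^d$. The map $(x,y)\mapsto(x,y+s)$ always preserves $\hat\mu$. If $\hat\mu$ is symmetric, then $(x,y)\mapsto(x+s,y)$ preserves it too. So does the composite of these two maps, which in our coordinates is $(x,r)\mapsto(x+s,r)$. Evaluating on $A\times Q$ gives $\mu(A+s)=\mu(A)$. ∎

**Lemma 4.** *For $D$ and $\Phi$ as in Theorem B, the map $\nu\mapsto\Phi_*(\nu\times\ell)$ is a bijection from $\mathcal E(E|D)$ onto $\mathcal E(X)$.*

*Proof.* Identify $X$ with $D\times Q$ via $\Phi$. Then $\lambda_{(c,t)}=\kappa_c\times\ell$, where $\kappa_c$ is counting measure on the $E|D$-class of $c$.

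Let $\mu$ be an invariant probability measure on $X$, and let $\nu$ be its marginal on $D$. Restrict $\hat\mu$ to the flip-invariant set
$$\{((c,t),(c,t')):c\in D,\ t,t'\in Q\}.$$
The first marginal of this restriction is $\mu$, and the second is $\nu\times\ell$. By Lemma 3 they are equal. So every invariant probability measure has the form $\nu\times\ell$, for a unique $\nu$.

Now let $\nu$ be any probability measure on $D$, and put $\hat\nu=\int\delta_c\times\kappa_c\,d\nu(c)$. By Feldman–Moore, every Borel subset of $E|D$ is a countable disjoint union of graphs of Borel bijections $A\to B$. Such a graph has $\hat\nu$-measure $\nu(A)$, and its flip has measure $\nu(B)$. Thus $\nu$ is invariant if and only if $\hat\nu$ is symmetric.

For $\mu=\nu\times\ell$ we have $\hat\mu=\hat\nu\times(\ell\times\ell)$ on $D^2\times Q^2$. By Lemma 3, therefore, $\mu$ is invariant if and only if $\nu$ is. Finally, the flow-invariant Borel sets are exactly the sets $A\times Q$ with $A$ Borel and $E|D$-invariant. So $\mu$ is ergodic if and only if $\nu$ is. ∎

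## 5. Proof of Theorem A

Suppose $\phi:X\to X'$ is an LOE. Then $(\phi\times\phi)_*\hat\mu=\widehat{\phi_*\mu}$ for every probability measure $\mu$ on $X$. By Lemma 3, $\mu$ is invariant if and only if $\phi_*\mu$ is. Since $\phi$ also matches the invariant Borel sets of the two flows, $\phi_*$ is a bijection $\mathcal E(X)\to\mathcal E(X')$.

Conversely, suppose $|\mathcal E(X)|=|\mathcal E(X')|$. Apply Theorem B to both flows, obtaining $\Phi:D\times Q\to X$ and $\Phi':D'\times Q'\to X'$. The relation $E|D$ has the following properties, and so does $E'|D'$.

- Its classes are countably infinite.
- It is non-smooth, since a Borel transversal for it would be one for the flow.
- It is hyperfinite. Indeed, Lusin–Novikov gives a Borel map $D\to C$ that keeps each point in its orbit. This reduces $E|D$ to $E|C$, which is hyperfinite by (JKL). A countable Borel equivalence relation that is Borel reducible to a hyperfinite one is hyperfinite [DJK, Proposition 5.2].

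By Lemma 4, $|\mathcal E(E|D)|=|\mathcal E(E'|D')|$. So (DJK) gives a Borel isomorphism $\psi:D\to D'$ of the two relations.

If $d=d'$, let $\iota:Q\to Q'$ be the identity. Otherwise let $\iota$ be any measure-preserving Borel bijection, which exists by the isomorphism theorem for atomless standard probability spaces [K3, 17.41]. Put
$$\phi=\Phi'\circ(\psi\times\iota)\circ\Phi^{-1}.$$
The map $\psi$ sends each class bijectively onto a class, so it preserves counting measure on classes. By Theorem B, the Borel bijection $\phi$ therefore maps each orbit onto an orbit and preserves Lebesgue measure on it. Thus $\phi$ is an LOE. ∎

## 6. Supplement: other groups

This section is not needed for Theorem A. Let $G$ be a unimodular, locally compact, second countable group that is neither discrete nor compact, with a fixed Haar measure $\lambda$. For a free Borel action of $G$ put $\lambda_x(A)=\lambda\{g:gx\in A\}$, and define LOE as before.

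Fix a compact neighbourhood $U$ of the identity. In this generality [K1, Corollary 1.2] gives a *cross section*: a Borel set $C$ meeting every orbit, with the sets $Uc$, $c\in C$, pairwise disjoint.

**Theorem C.** *Theorem B, with $Q=[0,1)$, holds for every free Borel action of $G$. Theorem A holds for free non-smooth Borel actions of any two such groups, provided each action has a cross section on which the orbit equivalence relation is hyperfinite.*

*Proof.* **Step 1: turn the orbits into unions of intervals.** Write $G=\bigcup_k g_kU$ with $g_0=e$. For $x\in X$ let $k(x)$ be least with $x\in g_{k(x)}UC$. Let $\pi(x)$ be the unique $c\in C$ with $x\in g_{k(x)}Uc$. Fix a Borel injection $h:X\to[0,\infty)$ with $\lfloor h(x)\rfloor=k(x)$.

Let $m_c$ be the image under $h$ of $\lambda_c|\pi^{-1}(c)$. This measure is atomless and finite on bounded sets. Its total mass $w(c)$ lies in $[\lambda(U),\infty]$, because $Uc\subseteq\pi^{-1}(c)$. Put
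$$W=\{(c,t):c\in C,\ 0\le t<w(c)\},\qquad \sigma(x)=\bigl(\pi(x),\ m_{\pi(x)}[0,h(x))\bigr).$$
Both are Borel, by Fubini's theorem. The distribution function of $m_c$ is continuous, so $\sigma$ carries $\lambda_c|\pi^{-1}(c)$ to Lebesgue measure on $\{c\}\times[0,w(c))$.

Let $X_0$ be the Borel set of those $x$ with $m_{\pi(x)}[h(x),h(x)+1/j)>0$ for all $j\ge1$. It is conull in each fibre of $\pi$, since this condition fails at only countably many points of the support of $m_c$. Moreover, $\sigma$ maps $X_0$ injectively into $W$.

Choose uncountable null Borel sets $K\subseteq U$ and $K'\subseteq[0,\lambda(U))$. Remove $KC$ and $\sigma^{-1}(C\times K')$ from $X_0$. The Borel sets $X\setminus X_0$ and $W\setminus\sigma(X_0)$ are then null in each fibre over $C$, and they contain $KC$ and $C\times K'$ respectively.

Take Borel injections $\alpha:X\to K'$ and $\beta:[0,\infty)\to K$. The maps $x\mapsto(\pi(x),\alpha(x))$ and $(c,t)\mapsto\beta(t)c$ inject these two sets into each other and preserve fibres. The Schröder–Bernstein construction gives a fibre-preserving Borel bijection between them. Together with $\sigma|X_0$, this identifies $X$ with $W$, preserving fibres and their measures.

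**Step 2: cut and regroup.** Cut each $[0,w(c))$ into as many unit intervals as fit, and cut any remainder according to the binary expansion of its length. This is a Borel partition of $X$ into one-dimensional bricks, each within one orbit, and it replaces Lemma 1.

Define $P_n$, $f_{n,j}$, $T$ and $S=GT$ as in the proof of Theorem B with $d=1$. Outside $S$, define $D$ and $\Phi$ by the same formulas, with addition taken in the second coordinate of $W$.

To treat $S$, note that $\lambda$ is atomless, $\sigma$-finite and infinite. So $G$ splits into countably many Borel sets of measure $1$, and [K3, 17.41] gives a measure-preserving Borel bijection $\theta:\mathbb R\to G$. Put $D\cap S=\theta(\mathbb Z)T$ and
$$\Phi(\theta(z)a,\,t)=\theta(z+t)a\qquad(a\in T,\ z\in\mathbb Z,\ t\in[0,1)).$$
This proves the first assertion.

**Step 3: measures.** In Lemma 3, use the coordinates $(x,g)\mapsto(x,gx)$. The flip becomes $(x,g)\mapsto(gx,g^{-1})$. The composite map $(x,y)\mapsto(sx,sy)$ becomes $(x,g)\mapsto(sx,sgs^{-1})$. By unimodularity, $\lambda$ is invariant under translations, inversion and conjugation, so the proof of Lemma 3 applies, with $A\times U$ in place of $A\times Q$. Lemma 4 and Section 5 now apply unchanged, with the hyperfiniteness hypothesis in place of (JKL). ∎
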